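# The number of terms in the determinant of a generic circulant matrix of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(n)$ and $p(n)$ count the terms in the determinant and the permanent of the generic $n\times n$ circulant matrix. It is known that $d(n)=p(n)$ exactly when $n$ is a prime power. We bound $d(n)$ from below for every $n$, and deduce that $d(n)^{1/n}\to4$, so that the two functions have the same exponential growth rate. We also show that if $n$ is a fixed integer times a prime power, then $d(n)/p(n)$ is bounded away from zero.

## Introduction

Take indeterminates $x_g$ indexed by $\mathbb Z/n\mathbb Z$, and form the generic circulant matrix $A=(x_{i+j})$. Write $d(n)$ for the number of monomials with non-zero coefficient in $\det(A)$, and $p(n)$ for the corresponding number for $\operatorname{per}(A)$.

The permanent is well understood. By a theorem of Hall [4], it contains $x_{g_1}\cdots x_{g_n}$ if and only if $g_1+\dots+g_n=0$. Brualdi and Newman [1] counted these monomials:

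$$p(n)=\frac1n\sum_{e\mid n}\phi\Big(\frac ne\Big)\binom{2e-1}{e}\sim\frac{4^n}{2\sqrt\pi\,n^{3/2}}.\tag1$$

In the determinant some of them may cancel, so $d(n)\le p(n)$. Thomas [9] proved that none cancel when $n$ is a prime power. Colarte, Mezzetti, Miró-Roig and Salat [2], using a formula of Malenfant [7], found a monomial that cancels for every other $n$. Loehr, Warrington and Wilf [5] determined the terms for a family of circulants with three non-zero diagonals. These results leave open the size of $d(n)$ when $n$ is not a prime power, and we know of no earlier lower bound of the correct exponential order.

Our first theorem extends that of Thomas to all $n$.

**Theorem 1.** *Let $n=qm$, where $q>1$ is a prime power coprime to $m$. Take any monomial which, for each residue class modulo $m$, has total degree $q-1$ in the variables with subscripts in that class. Then its product with some $m$ variables, all with subscripts divisible by $m$, is a term of $\det(A)$. Consequently*

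$$d(n)\ \ge\ \binom{2q-2}{q-1}^{m}\Big/\binom{q+m-1}{m}\ \ge\ \frac{4^n}{(8q^{3/2})^{m}}.$$

When $m=1$, the first assertion says that every monomial of degree $n-1$ divides a term of $\det(A)$. The missing subscript is forced by the zero-sum condition, so this is exactly the statement $d(n)=p(n)$.

In general, take $q$ to be the largest prime power dividing $n$. Then $n$ divides $\operatorname{lcm}(1,\dots,q)$, which is $e^{O(q)}$ by Chebyshev's estimate. Thus $q$ is at least a constant times $\log n$, and we obtain the following.

**Corollary.** *As $n\to\infty$ through all integers,*

$$d(n)=p(n)\exp\left(-O\Big(\frac{n\log\log n}{\log n}\Big)\right).$$

*In particular, $d(n)^{1/n}\to4$.*

For fixed $m$, the bound in Theorem 1 is within a power of $n$ of $p(n)$. Our second theorem removes this loss.

**Theorem 2.** *For every positive integer $m$ there is a constant $c(m)>0$ such that $d(mq)\ge c(m)\,p(mq)$ for all prime powers $q$.*

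The first values for which cancellation occurs are shown below; those of $d(n)$ are from [9] and [10].

| $n$ | 6 | 10 | 12 | 14 | 15 |
|---|---|---|---|---|---|
| $d(n)$ | 68 | 7492 | 86500 | 1366500 | 4614524 |
| $p(n)$ | 80 | 9252 | 112720 | 1432860 | 5170604 |

We expect that $d(n)/p(n)\to1$. We have not proved this, nor that $c(m)$ can be chosen independently of $m$.

## Background on Permanents of Characters

Let $\Gamma$ be a finite abelian group with character group $\widehat\Gamma$. For a list $S=(g_1,\dots,g_k)$ in $\Gamma$ and a set $X$ of $k$ characters, put

$$\operatorname{per}(S;X)=\sum\chi_1(g_1)\cdots\chi_k(g_k),$$

where $(\chi_1,\dots,\chi_k)$ runs over the orderings of $X$. Concatenation of lists is written as juxtaposition.

For $G=\mathbb Z/n\mathbb Z$ we have the classical factorization $\det(A)=\pm\prod_{\chi\in\widehat G}\sum_g\chi(g)x_g$. Suppose that $S$ has length $n$ and contains each $g$ exactly $b_g$ times. The coefficient of $\prod x_g^{b_g}$ in $\det(A)$ is then $\pm\operatorname{per}(S;\widehat G)/\prod b_g!$. So we must decide when $\operatorname{per}(S;\widehat G)\neq0$.

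If $T$ has length $|\Gamma|-1$, let $T^+$ be $T$ followed by the negative of its sum. Multiplying $\chi_1,\dots,\chi_{|\Gamma|}$ by a common character does not change the corresponding summand for $T^+$. We may therefore normalize the last character to be trivial, which gives

$$\operatorname{per}(T^+;\widehat\Gamma)=|\Gamma|\operatorname{per}(T;\widehat\Gamma\setminus\{1\}).\tag2$$

From now on $n=qm$ and $q=p^r>1$, where $p$ is a prime not dividing $m$. Put $\ell=m-1$. We identify $G$ with $P\times H$, where $P=\mathbb Z/q\mathbb Z$ and $H=\mathbb Z/m\mathbb Z$, and write $g=(a,h)$. For a list $B$, the two components of its sum are denoted $a(B)$ and $h(B)$. Fix a primitive $m$-th root of unity $\omega$. The characters of $G$ are the maps $(a,h)\mapsto\varphi(a)\omega^{ih}$, with $\varphi\in\widehat P$ and $0\le i\le\ell$.

We need two facts. The first is the valuation estimate of Thomas [9], for which we include a short proof. Congruences are in $\mathbb Z_{(p)}$, and $v$ is the $p$-adic valuation.

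**Lemma 1.** *If $B$ is a list of $q$ elements of $P$, then $\operatorname{per}(B;\widehat P)/q!$ is congruent modulo $p$ to $(-1)^{q-1}$ when $B$ has sum zero, and to $0$ otherwise. If $B$ has $q-1$ elements, then*

$$\operatorname{per}(B;\widehat P\setminus\{1\})/(q-1)!\equiv(-1)^{q-1}\pmod p.$$

*Proof.* Let $B$ have length $q$. Möbius inversion on the lattice of set partitions, together with orthogonality of characters, gives

$$\operatorname{per}(B;\widehat P)=\sum_\pi\prod_{C\in\pi}(-1)^{|C|-1}\,q\,(|C|-1)!.$$

Here $\pi$ runs over the partitions of the positions of $B$ into blocks which each have sum zero. The partition with one block, if it is allowed, contributes $(-1)^{q-1}q!$.

For $1\le c\le q$, Legendre's formula gives $v(q\,(c-1)!)=\sum_{e=1}^r\lceil c/p^e\rceil$. A partition with two or more blocks therefore contributes a term of valuation

$$\sum_{e=1}^r\sum_{C\in\pi}\Big\lceil\frac{|C|}{p^e}\Big\rceil>\sum_{e=1}^r\frac q{p^e}=v(q!),$$

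the inequality being strict at $e=r$. This proves the first statement, and the second follows from (2). ∎

Let $\mathfrak p$ be a prime of $\mathbb Z[\omega]$ above $p$, with residue field $\mathbb F$. We also write $\omega$ for its image in $\mathbb F$. Since $p\nmid m$, the $m$ linear forms

$$y_h=\sum_{i=0}^\ell\omega^{ih}z_i\in\mathbb F[z_0,\dots,z_\ell]\qquad(h\in H)$$

are linearly independent. The second fact is a variant of an identity of Glynn [3], who evaluated the coefficient in question for $q=p$, $e=0$ and all $n_h=p-1$.

**Lemma 2.** *Let $e$ and $n_h$ $(h\in H)$ be non-negative integers with $n_h+me\le q-1$ for all $h$. Then $\prod_hy_h^{n_h}$ contains a monomial in which every $z_i$ has exponent at most $q-1-e$.*

*Proof.* Taking $q$-th powers is additive in characteristic $p$, so the $z_i^q$ and the $y_h^q$ generate the same ideal $I$. Written in the variables $y_h$, the non-zero polynomial $(z_0\cdots z_\ell)^e\prod_h y_h^{n_h}$ has degree at most $q-1$ in each variable. It is therefore not in $I$. Hence, written in the $z_i$, it contains a monomial with all exponents at most $q-1$. ∎

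## Proof of Theorem 1

Let $T$ list the subscripts of the given monomial. For each $h\in H$, exactly $q-1$ entries of $T$ have second component $h$. Let $X$ be the set of the $n-m$ characters of $G$ which are non-trivial on $P$. We first show that $\operatorname{per}(T;X)\ne0$.

Sort the characters in $X$ according to the index $i$. This gives

$$\operatorname{per}(T;X)=\sum_{(B_0,\dots,B_\ell)}\ \prod_{i=0}^\ell\omega^{i\,h(B_i)}\operatorname{per}(B_i;\widehat P\setminus\{1\}).\tag3$$

The sum is over ordered partitions of the positions of $T$ into blocks of size $q-1$. In the last factor only the first components of the entries are used.

Divide (3) by $\big((-1)^{q-1}(q-1)!\big)^m$ and reduce modulo $\mathfrak p$. By Lemma 1 the result is $\sum\prod_i\omega^{i\,h(B_i)}$, which is the coefficient of $(z_0\cdots z_\ell)^{q-1}$ in $\prod_hy_h^{q-1}$. This coefficient is non-zero by Lemma 2 with $e=0$, since no other monomial of degree $m(q-1)$ has all its exponents below $q$.

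Now let $U$ run over all lists of $m$ elements of the subgroup $P\times\{0\}$. The sum of a character over this subgroup is $0$ if the character lies in $X$, and $q$ otherwise. Hence

$$\sum_U\operatorname{per}(TU;\widehat G)=q^m\,m!\,\operatorname{per}(T;X)\ne0.$$

Some summand is non-zero, and this proves the first assertion.

There are $\binom{2q-2}{q-1}^m$ monomials satisfying the hypothesis. A given term of $\det(A)$ arises from at most $\binom{q+m-1}m$ of them, this being the number of possible multisets $U$. The last inequality in the theorem follows from $\binom{q+m-1}m\le q^m$ and $\binom{2q-2}{q-1}\ge4^q/(8\sqrt q)$. ∎

## Proof of Theorem 2

We may assume that $q$ is coprime to $m$, since moving the common factors into $q$ replaces $m$ by one of its divisors. We may also assume that $m\ge2$ and, since $d(n)\geq 1$, that $q$ is large in terms of $m$. Implied constants below depend only on $m$.

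We shall choose the subscripts of a monomial at random and reveal them gradually, keeping track of a supply of non-zero coefficients. This general plan is in the spirit of the work of Tao and Vu [8] on random permanents.

First we pass to characteristic $p$. Let

$$R=\mathbb F[t_1,\dots,t_\ell]/(t_1^q-1,\dots,t_\ell^q-1),\qquad t_0=1.$$

For a list $T$ in $G$, define

$$E_T=\prod_{(a,h)\in T}\ \sum_{i=0}^\ell\omega^{ih}t_i^{a}z_i\ \in R[z_0,\dots,z_\ell].$$

For $j\in\mathbb Z^m$, write $E_T[j]\in R$ for the coefficient of $z_0^{j_0}\cdots z_\ell^{j_\ell}$. Standard basis vectors are denoted $\mathbf e_i$, and $\mathbf 1=(1,\dots,1)$.

When $T$ has length $n-1$, let $\kappa(T)\in\mathbb F$ be the constant term of $E_T[(q-1,q,\dots,q)]$, in the basis of $R$ consisting of the monomials $t^\sigma$, $\sigma\in P^\ell$. Expand $\operatorname{per}(T;\widehat G\setminus\{1\})$ as in (3), now with $|B_0|=q-1$ and $|B_i|=q$ for $i\geq1$. By Lemma 1,

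$$\frac{\operatorname{per}(T;\widehat G\setminus\{1\})}{(q-1)!\,q!^{\,\ell}}\equiv\pm\kappa(T)\pmod{\mathfrak p},$$

because taking the constant term imposes the conditions $a(B_1)=\dots=a(B_\ell)=0$. In view of (2), if $\kappa(T)\ne0$ then $T^+$ gives a term of $\det(A)$.

There are $\binom{2n-2}{n-1}$ multisets $T$ of size $n-1$, and each term arises from at most $n$ of them. By (1), $p(n)=O\big(\frac1n\binom{2n-2}{n-1}\big)$. It is therefore enough to prove the following claim.

$$\text{For a uniformly random multiset $T$ of size $n-1$,}\quad \Pr(\kappa(T)\neq0)\ge c'(m)>0.\tag4$$

We use two lemmas. The first keeps a chosen coefficient of $E_T$ from vanishing while $T$ is extended. The second makes the support of that coefficient large.

The ring $R$ is the polynomial ring in $t_1-1,\dots,t_\ell-1$, modulo the $q$-th powers of these elements. For $x\in R$, let $\nu(x)$ be the least total degree of a monomial of $x$ in these variables, with $\nu(0)=\infty$. We always have $\nu(xy)\ge\nu(x)+\nu(y)$, and equality holds if the right side is less than $q$.

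**Lemma 3.** *Suppose that $\nu(E_T[j])=0$ and $j'\geq j$ coordinatewise, and that $j'-j$ has coordinate sum $N\le\lceil q^{2/3}\rceil$. If $U$ consists of $N$ independent uniform elements of $G$, then $\nu(E_{TU}[j'])\le q^{4/5}$ with probability $1-o(1)$ as $q\to\infty$.*

*Proof.* Go from $j$ to $j'$ along a fixed path, raising one coordinate by $1$ each time an element of $U$ is appended. Consider a step before which the current coefficient has $\nu=\nu_0\le q^{4/5}$. Fix the second component of the new element $(a,h)$. The next coefficient has the form

$$f(a)=\sum_{i=0}^\ell\xi_it_i^a,$$

where the $\xi_i\in R$ do not depend on $a$, and one of them has $\nu(\xi_i)=\nu_0$.

Let $e_*$ be the least integer with $p^{e_*}\ge q^{3/4}$. We claim that

$$\Pr\big(\nu(f(a))>\nu_0+m^2p^{e-1}\big)\le m/p^e\qquad(1\le e\le e_*).\tag5$$

If not, the inequality $\nu(f(a))>\nu_0+m^2p^{e-1}$ holds for some $a_0,\dots,a_\ell$ which are distinct modulo $p^e$. Put $\Delta=\det(t_i^{a_k})_{0\le i,k\le\ell}$. By Cramer's rule, $\nu(\Delta\xi_i)>\nu_0+m^2p^{e-1}$ for all $i$.

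On the other hand, the substitution $t_i=t^i$ turns $\Delta$ into $\prod_{k<k'}(t^{a_{k'}}-t^{a_k})$. Since $t^b-1$ vanishes to order $p^{v(b)}$ at $t=1$, this product vanishes to order at most $m^2p^{e-1}$. The substitution cannot lower the order of vanishing, so $\nu(\Delta)\le m^2p^{e-1}$. As $\nu_0+m^2p^{e-1}<q$, we have a contradiction, and (5) follows.

Call a step large if it increases $\nu$ by more than $m^2p^{e_*-1}$. By (5), this has probability at most $mq^{-3/4}$. Again by (5), the expected positive part of the increase, counting large steps as zero, is at most

$$m^2+\sum_{e=2}^{e_*}m^2p^{e-1}\cdot\frac m{p^{e-1}}\le m^3r.$$

Stop the process if $\nu$ exceeds $q^{4/5}$. By a union bound and Markov's inequality, this happens with probability at most $Nmq^{-3/4}+Nm^3rq^{-4/5}=o(1)$. ∎

The *support* of $x\in R$ is the set of $\sigma\in P^\ell$ for which $t^\sigma$ occurs in $x$. Let $\operatorname{wt}(x)$ be the density of the support in $P^\ell$. For real $k>0$, call $x$ *$k$-dense* if

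$$\operatorname{wt}(\Theta x)\ge2^{-k}\quad\text{for every non-zero }\Theta\in\mathbb F[t_1,\dots,t_\ell]\text{ of degree at most }2^{\sqrt k}.$$

Put $\varepsilon=1/(6\ell)$ and $w=(2\ell,1,\dots,1)\in\mathbb Z^m$.

**Lemma 4.** *There is a constant $k_*$, depending only on $m$, with the following property. Let $k\ge k_*$ and $u=\lceil\varepsilon k\rceil$. Suppose that $E_T[j]$ is $k$-dense, and let $U$ consist of $3\ell u$ independent uniform elements of $G$. Then $E_{TU}[j+uw]$ is $(1-\varepsilon)k$-dense with probability at least $1-1/k$.*

*Proof.* Here $o(k)$ refers to $k\to\infty$, uniformly in $q$. Put $\lambda=E_T[j]$. Call $U$ *bad* if $E_{TU}[j+uw]$ is not $(1-\varepsilon)k$-dense. Let $N=(2^{\sqrt k}+1)^\ell=2^{o(k)}$, which bounds the number of monomials of degree at most $2^{\sqrt k}$.

*Translating $U$.* Split $U$ into lists $U_1,\dots,U_\ell$ of length $2u$ and $U_{\ell+1},\dots,U_{2\ell}$ of length $u$. For an integer $c\ge0$, obtain $U^c$ from $U$ by adding $(2u+1)^{b-1}c$ to the first component of each entry of $U_b$, for every $b$. Then $U^c$ has the same distribution as $U$.

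Let $J=(j^1,\dots,j^{2\ell})$ run over the tuples in which each $j^b\in\mathbb N^m$ has coordinate sum $|U_b|$. We have

$$E_{TU^c}[j+uw]=\sum_JY_J\,\tau_J^{\,c},\tag6$$

where

$$Y_J=E_T\Big[j+uw-\sum_bj^b\Big]\prod_bE_{U_b}[j^b],\qquad\tau_J=\prod_{i=1}^\ell t_i^{\sum_b(2u+1)^{b-1}j^b_i}.$$

By uniqueness of expansions in base $2u+1$, the $\tau_J$ are distinct monomials of $\mathbb F[t_1,\dots,t_\ell]$. Their degrees, and their number $M$, are at most $k^{O(1)}$.

Put $D=\lceil2kM\rceil$. Let $\mathcal E$ be the event that $U^c$ is bad for at least $M$ integers $c$ with $0\le c<D$. Averaging over $c$ gives

$$\Pr(U\text{ is bad})\le\Pr(\mathcal E)+\frac MD\le\Pr(\mathcal E)+\frac1{2k}.$$

It remains to show that $\Pr(\mathcal E)\le1/(2k)$.

*A consequence of $\mathcal E$.* Suppose that $U^c$ is bad for $c=c_1,\dots,c_M$, where $0\leq c_1<\dots<c_M<D$. Choose non-zero polynomials $\Theta_1,\dots,\Theta_M$ witnessing this, each of degree at most $2^{\sqrt{(1-\varepsilon)k}}$.

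The determinant $\Delta=\det(\tau_J^{\,c_s})$ is a non-zero polynomial. Indeed, in lexicographic order its expansion has a unique largest term, obtained by matching the $\tau_J$ in increasing order with the $c_s$ in increasing order. Thus $\Theta=\Delta\Theta_1\cdots\Theta_M$ is non-zero, and its degree is at most

$$k^{O(1)}2^{\sqrt{(1-\varepsilon)k}}\le2^{\sqrt k}.$$

Apply Cramer's rule to (6). Each $\Theta Y_J$ is a combination of the $M$ elements $\Theta_sE_{TU^{c_s}}[j+uw]$, with polynomial coefficients of degree at most $2^{\sqrt k}$. Therefore

$$\operatorname{wt}(\Theta Y_J)\le\gamma:=MN\,2^{-(1-\varepsilon)k}=2^{-(1-\varepsilon)k+o(k)}\quad\text{for all }J.$$

We use only $\ell+1$ of these inequalities. First take $j^i=2u\mathbf e_0$ and $j^{\ell+i}=u\mathbf e_i$ for $1\le i\le\ell$. Then $\sum_b j^b=uw$, and $Y_J$ is $\lambda$ times a single non-zero term.

Next, for one value of $i$, change these two vectors to $j^i=u\mathbf e_0+u\mathbf e_i$ and $j^{\ell+i}=u\mathbf e_0$. The sum is still $uw$, and $Y_J$ is $\lambda F_i$ times a single non-zero term, where

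$$F_i=\sum_V\omega^{i\,h(V)}t_i^{a(V)}.$$

Here $V$ runs over the $K=\binom{2u}u=2^{2\varepsilon k+o(k)}$ sets of $u$ positions in $U_i$.

Since $\lambda$ is $k$-dense, we conclude that on $\mathcal E$ there is an $x=\Theta\lambda$, with $\deg\Theta\le2^{\sqrt k}$, such that

$$2^{-k}\le\operatorname{wt}(x)\le\gamma\qquad\text{and}\qquad\operatorname{wt}(xF_i)\le\gamma\quad(1\le i\le\ell).\tag7$$

*Ruling out (7).* The element $x$ depends on $U$, so we must treat all candidates at once. The elements $\Theta\lambda$ with $\deg\Theta\le2^{\sqrt k}$ form a vector space of dimension at most $N$. Let $Z\subseteq P^\ell$ be the union of the supports of those having weight at most $\gamma$. Choosing from among them a basis of their span shows that $Z$ has density at most $N\gamma$. The set $Z$ does not depend on $U$.

Put $\beta=2^{-4\varepsilon k}$. Call a line in a coordinate direction *heavy* if more than $\beta q$ of its points lie in $Z$. In each direction the proportion of heavy lines is at most

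$$N\gamma/\beta=2^{-(1-5\varepsilon)k+o(k)}.$$

Let $Z_i$ consist of the points of $Z$ whose line in direction $i$ is not heavy, and let $Z'=Z\setminus\bigcup_iZ_i$.

If $\ell=1$, there is no heavy line, so $Z'$ is empty. If $\ell\ge2$, we use the Loomis–Whitney inequality [6]: the $(\ell-1)$-th power of the density of a subset of $P^\ell$ is at most the product of the densities of its $\ell$ coordinate projections to $P^{\ell-1}$. Thus $Z'$ has density at most $(N\gamma/\beta)^{\ell/(\ell-1)}$. Since $(1-5\varepsilon)\ell>\ell-1$, this is at most $2^{-k}/2$ for large $k$.

Let $\sigma\in Z_i$, and let $V$ be a set of $u$ positions in $U_i$. Call the pair $(\sigma,V)$ *spoiled* if

$$\sigma+(a(V)-a(V'))\,\mathbf e_i\in Z$$

for some other such set $V'$. Each difference $a(V)-a(V')$ is uniform in $P$, so a given pair is spoiled with probability at most $K\beta$. The expected number of spoiled pairs in direction $i$ is therefore at most $N\gamma q^\ell K^2\beta$. By Markov's inequality, outside an event of probability at most

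$$4\ell^2N\gamma K\beta\,2^k=2^{-\varepsilon k+o(k)},\tag8$$

there are at most $K2^{-k}q^\ell/(4\ell)$ spoiled pairs in each direction.

Suppose that this bound on spoiled pairs holds, and that $x$ satisfies (7). The support of $x$ lies in $Z$, so for some $i$ at least $2^{-k}q^\ell/(2\ell)$ of its points lie in $Z_i$. If $\sigma$ is one of these points and $(\sigma,V)$ is not spoiled, then $(\sigma,V)$ is the only contribution to the monomial $t^\sigma t_i^{a(V)}$ in $xF_i$. Different unspoiled pairs thus give different points of the support of $xF_i$. Hence

$$\operatorname{wt}(xF_i)\ge\frac{K2^{-k}}{4\ell}=2^{-(1-2\varepsilon)k+o(k)}>\gamma,$$

contrary to (7). So $\Pr(\mathcal E)$ is at most the quantity (8), which is less than $1/(2k)$ for large $k$. ∎

To apply these lemmas to (4), we need to find independent elements inside a uniformly random multiset. Generate $T$ by Pólya's urn, as follows. Once $s$ entries have been chosen, the next is, with probability $n/(n+s)$, a fresh uniform element of $G$. Otherwise it is a copy of the entry at a uniformly chosen earlier position. A list with multiplicities $b_g$ has probability $\prod b_g!/\big(n(n+1)\cdots(2n-2)\big)$, so the resulting multiset is uniform.

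The decisions to copy are independent, and the expected number of copies is at most $n(1-\log2)<n/3$. With probability $1-o(1)$ there are at most $2n/5$ copies, and hence at least $n/5-1$ positions which are fresh and are never copied. Let $U$ consist of the entries at the first $N_0=\lceil q^{2/3}\rceil$ such positions, and let $T_0$ consist of the remaining entries. Conditionally on the pattern of copying and on $T_0$, the entries of $U$ are independent and uniform.

The number of entries of $T$ with a given second component $h$ has a beta-binomial distribution, with mean less than $q$ and variance at most $2q$. By Chebyshev's inequality it is at most $q+q^{3/5}$ with probability $1-o(1)$. With probability $1-o(1)$, at least $N_0/(2m)$ entries of $U$ have second component $h$. Thus, with probability $1-o(1)$, the corresponding counts $n_h$ for $T_0$ satisfy

$$n_h\le q-q^{3/5}\qquad(h\in H).\tag9$$

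Fix a pattern of copying and a list $T_0$ satisfying (9). We use the entries of $U$ in three stages.

Enlarge $k_*$ so that $\varepsilon k_*\ge2$. Put $k_s=(1-\varepsilon)^s\,\ell\log_2q$, and let $s_*$ be the first index with $k_{s_*}<k_*$. Define

$$\bar u=\sum_{s<s_*}\lceil\varepsilon k_s\rceil=O(\log q),\qquad j'=(q-1)\mathbf 1-\bar uw.$$

For the first stage, note that setting every $t_i=1$ turns $E_{T_0}$ into $\prod_hy_h^{n_h}$. By (9), Lemma 2 applies with $e=2\ell\bar u$. It gives a vector $j\le j'$ with $\nu(E_{T_0}[j])=0$. The coordinate sum of $j'-j$ is $N_0-3\ell\bar u-\ell$. Append this many entries of $U$ to $T_0$, obtaining $T_1$. By Lemma 3, with probability $1-o(1)$ we have $\nu(E_{T_1}[j'])\le q^{4/5}$.

In that case $E_{T_1}[j']$ is $k_0$-dense. Indeed, a non-zero $\Theta$ of degree at most $2^{\sqrt{k_0}}=q^{o(1)}$ has $\nu(\Theta)\le\deg\Theta$. Hence $\Theta E_{T_1}[j']$ is non-zero, and so has weight at least $q^{-\ell}=2^{-k_0}$.

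In the second stage, apply Lemma 4 with $k=k_0,\dots,k_{s_*-1}$ in turn. This uses $3\ell\bar u$ further entries of $U$, and produces a list $T_2$. The total probability of failure is at most

$$\sum_{s<s_*}\frac1{k_s}\le\frac1{\varepsilon k_*}\le\frac12.$$

If there is no failure, then $\lambda=E_{T_2}[(q-1)\mathbf 1]$ is $k_{s_*}$-dense. In particular, $\operatorname{wt}(\lambda)\ge2^{-k_*}$.

For the third stage, exactly $\ell$ entries $(a_1,h_1),\dots,(a_\ell,h_\ell)$ remain. Orthogonality of the characters of $H$ gives

$$\sum_{h_1,\dots,h_\ell}\omega^{-\sum_i ih_i}\,E_{((a_1,h_1),\dots,(a_\ell,h_\ell))}=m^\ell\prod_{i=1}^\ell t_i^{a_i}z_i.$$

Multiply by $E_{T_2}$ and extract the coefficient which defines $\kappa$. We find that $\sum_{h_1,\dots,h_\ell}\omega^{-\sum_i ih_i}\kappa(T)$ equals $m^\ell$ times the coefficient of $t_1^{-a_1}\cdots t_\ell^{-a_\ell}$ in $\lambda$. This coefficient is non-zero with probability $\operatorname{wt}(\lambda)$. When it is, at least one of the $m^\ell$ choices of $(h_1,\dots,h_\ell)$ has $\kappa(T)\ne0$.

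Combining the three stages, we obtain

$$\Pr(\kappa(T)\ne0)\ge\Big(\frac12-o(1)\Big)2^{-k_*}m^{-\ell}.$$

Since $k_*$ depends only on $m$, this proves (4), and with it Theorem 2. ∎
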